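\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{\bfseries\normalsize EXISTENCE OF LANCASTER-SARMANOV RANDOM FIELDS AND NON-CENTRAL LIMIT THEOREMS BEYOND THE CHI-SQUARED CASE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gindikin theorem is proved for Gamma-correlated random fields. If such a field on $\R^d$ has shape $\beta$ and a twice differentiable isotropic correlation function, then $2\beta$ is an integer or exceeds $d$. Only the bivariate distributions are used, and the condition is sharp on the sphere. We deduce that the Gaussian and chi-squared expansions are the only Lancaster-Sarmanov expansions compatible with all squared long-range dependent correlation functions. Without differentiability other fields do exist. We construct isotropic Gamma-correlated fields in the plane for every $\beta\ge1/2$, and we obtain non-central limit theorems for permanental processes of every shape and every Laguerre rank.
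\end{abstract}

\section{Introduction}

This paper studies which \emph{Lancaster-Sarmanov random fields} exist. These fields are specified by a marginal law, a correlation function $\gamma$, and a diagonal expansion of the bivariate laws whose $k$-th coefficient is $\gamma^k$. The expansions go back to Lancaster (1958), Wong and Thomas (1962) and Sarmanov (1963). Berman (1984) and Leonenko (1999) used them to carry the reduction principle of Taqqu (1979) and Dobrushin and Major (1979) outside the Gaussian setting. In geostatistics they are called isofactorial models (Chil\`es and Delfiner, 2012). The main non-Gaussian example is the Gamma-correlated field of shape $\beta>0$. Leonenko, Ruiz-Medina and Taqqu (2015) proved a reduction theorem for it, conditional on the existence of a limit, and identified the limit for chi-squared fields ($2\beta\in\N$) and Laguerre ranks one and two.

Chi-squared fields are functions of Gaussian fields, so the question is how much more the class contains. For existence, Leonenko, Ruiz-Medina and Taqqu (2015) refer to a maximum entropy construction of Joe (1997). That construction presupposes that the prescribed bivariate laws are compatible. The usual constructions in space require a half-integer shape, which is regarded as a drawback (see Bevilacqua, Alvarado and Caama\~no-Carrillo, 2024).

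We show that the restriction is intrinsic. If $\gamma$ is isotropic and twice differentiable on $\R^d$, the bivariate laws can be compatible only when $\beta$ lies in the Gindikin set
\begin{equation}\label{gind}
\G_d=\Big\{\frac12,1,\dots,\frac{d-1}{2}\Big\}\cup\Big[\frac d2,\infty\Big).
\end{equation}
This leads to a classification of the whole Lancaster-Sarmanov class. A marginal law and an orthonormal basis can be used with every long-range dependent correlation function of the form $B^2$ if and only if they are the Gaussian or the chi-squared ones. On the sphere $S^d$, with $\gamma(x,y)=\langle x,y\rangle^2$, the possible marginals are exactly the Gaussian law and the Gamma laws with $\beta\in\G_d$. In the other direction, we construct planar fields with exponential correlation for all $\beta\ge1/2$, and show that this cannot be done in all dimensions. We also prove a non-central limit theorem of arbitrary Laguerre rank, which on the line applies to every $\beta>0$.

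The closest earlier results prescribe a full joint law. The set (\ref{gind}) consists of the shapes for which Wishart matrices of order $d+1$ exist (Gindikin, 1975). Br\"and\'en (2012) showed that the multivariate Gamma law exists for every covariance matrix only if $2\beta\in\N$; see also Scott and Sokal (2014). These results do not exclude other laws with the same bivariate marginals, which is what is needed here. Realizability of moments under constraints on the range of a field is studied by Emery and Lantu\'ejoul (2026). Our planar construction follows ideas of Pickard (1980) and Arak and Surgailis (1989). The limits in our last theorem are of the kind introduced by Le Jan (2011) and Le Jan, Marcus and Rosen (2017) as renormalized powers of loop soup occupation fields.

Section \ref{s2} fixes the definitions. In Section \ref{s3} we prove the Gindikin theorem, and in Section \ref{s4} the classification. Section \ref{s5} treats exponential correlation functions. The limit theorems are derived in Section \ref{s6}, and Section \ref{s7} states what remains open.

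\section{The Lancaster-Sarmanov and Gamma-correlated random fields}\label{s2}

Let $p$ be a probability measure on $\R$ with finite variance. Let $\{e_k\}_{k\ge0}$ be an orthonormal basis of $L^2(p)$ with $e_0\equiv1$ and $e_1$ affine. We call $(p,\{e_k\})$ a \emph{system}. It is \emph{polynomial} if each $e_k$ is a polynomial of degree $k$. Systems that differ by an affine change of variable and by the signs of the $e_k$ are identified.

\medskip
\noindent\textbf{Condition A0.} The variables $\xi(x)$, $x\in\X$, have law $p$, and
\begin{equation}\label{A0}
\E[e_j(\xi(x))e_k(\xi(y))]=\delta_{j,k}\,\gamma^k(x,y),\qquad j,k\ge0,\quad x,y\in\X .
\end{equation}

This is the diagonal expansion, written without densities. It determines the bivariate laws and gives $\E[e_k(\xi(y))\mid\xi(x)]=\gamma^k(x,y)e_k(\xi(x))$. The kernel $\gamma$ is the correlation function of $\xi$. Conversely, if $\gamma$ is required to be the correlation function and takes a value in $(0,1)$, then expanding $\xi$ in the basis shows that $e_1$ must be affine. We say that $\gamma$ is \emph{admissible} for the system if a field satisfying \textbf{Condition A0} exists. No stationarity of the higher-dimensional distributions is required.

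\begin{lemma}\label{closed}
If the restriction of $\gamma$ to every finite set is a limit of admissible kernels, then $\gamma$ is admissible.
\end{lemma}

\begin{proof}
The laws on $\R^{\X}$ with all marginals equal to $p$ form a compact set for the convergence of finite-dimensional distributions. The left-hand side of (\ref{A0}) is continuous on this set, because bounded continuous functions are dense in $L^2(p)$. Hence the laws satisfying (\ref{A0}) on a given finite set form a nonempty closed subset. These subsets have the finite intersection property.
\end{proof}

The \emph{Hermite system} has Gaussian $p$. By Mehler's formula, every correlation kernel is admissible for it. The \emph{Laguerre system} of shape $\beta$ has density $p_\beta(u)=u^{\beta-1}e^{-u}/\Gamma(\beta)$, $u>0$, and basis $e_k=\ell_k/\sqrt{k!(\beta)_k}$. Here $(\beta)_k=\Gamma(\beta+k)/\Gamma(\beta)$, and the monic Laguerre polynomials $\ell_k$ are given by
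\begin{equation}\label{gen}
\sum_{k\ge0}\ell_k(u)\frac{t^k}{k!}=(1+t)^{-\beta}\exp\Big(\frac{ut}{1+t}\Big).
\end{equation}
The corresponding fields are called \emph{Gamma-correlated}. For $\gamma=\gamma(x,y)\in[0,1]$, equation (\ref{A0}) says that $(\xi(x),\xi(y))$ has the law of Kibble (1941):
\begin{equation}\label{kib}
\E\,e^{-s\xi(x)-t\xi(y)}=\big(1+s+t+(1-\gamma)st\big)^{-\beta},\qquad s,t\ge0 .
\end{equation}
For $0<\gamma<1$ this law has a strictly positive density on $(0,\infty)^2$. Its transition kernel $P_\gamma$ satisfies $P_\gamma P_{\gamma'}=P_{\gamma\gamma'}$ and
\begin{equation}\label{trans}
\int e^{-tw}P_\gamma(u,dw)=(1+(1-\gamma)t)^{-\beta}\exp\Big(-\frac{\gamma ut}{1+(1-\gamma)t}\Big).
\end{equation}
The cumulant of order $n\ge2$ of $P_\gamma(u,\cdot)$ is therefore at most $C_n(1+u)(1-\gamma)^{n/2}$, and its mean is $u+(1-\gamma)(\beta-u)$. It follows that
\begin{equation}\label{incr}
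\E|\xi(x)-\xi(y)|^n\le C_n'(1-\gamma)^{n/2},\qquad n\ge2 .
\end{equation}
If $Y_1,\dots,Y_r$ are independent standard Gaussian fields with correlation $B$, the \emph{chi-squared field} $\frac12\sum_jY_j^2$ is Gamma-correlated with $\beta=r/2$ and $\gamma=B^2$.

\section{A Gindikin theorem for Gamma-correlated random fields}\label{s3}

The next condition says that the field is smooth in $d$ directions at small scales. The index set is arbitrary.

\medskip
\noindent\textbf{Condition A1.} There are points $x_n(h)\in\X$, $h\in\Z^d$, and positive numbers $a_n\to0$ such that
\[
\frac{1-\gamma(x_n(h),x_n(h'))}{a_n}\longrightarrow\|h-h'\|^2,\qquad h,h'\in\Z^d .
\]

It holds on $\R^d$, with $x_n(h)=h/n$, whenever $1-\gamma(x,y)\sim\kappa\|x-y\|^2$ as $x-y\to0$, with $\kappa>0$. This covers every non-constant isotropic correlation function that is twice differentiable.

\begin{theorem}\label{T1}
If a Gamma-correlated random field of shape $\beta$ satisfies \textbf{Condition A1}, then $\beta\in\G_d$.
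\end{theorem}

\begin{remark}
The long-range dependent correlation function $(1+\|x-y\|^2)^{-\delta/2}$, $0<\delta<d$, is the square of a correlation function. Yet no Gamma-correlated field on $\R^d$ has this correlation when $2\beta<d$ is not an integer. By Lemma \ref{closed}, the bivariate laws are then already incompatible on a finite set of points.
\end{remark}

\begin{proof}
We magnify the field where it is close to zero, show that the limit is a quadratic polynomial, and bound the rank of its Hessian from both sides.

\emph{Step 1. A shift-invariant limit measure.} Let $\Omega$ be $[0,\infty]^{\Z^d}$ with the point $\eta\equiv\infty$ removed. This space is locally compact, and each of its compact subsets lies in a finite union of compact sets $\{\eta(h)\le R\}$. Let $m_n$ be $a_n^{-\beta}$ times the law of $(\xi(x_n(h))/a_n)_{h\in\Z^d}$. By (\ref{kib}), for $s,t>0$,
\[
\int e^{-s\eta(h)-t\eta(h')}\,dm_n=\Big(a_n+s+t+\frac{1-\gamma(x_n(h),x_n(h'))}{a_n}\,st\Big)^{-\beta}.
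\]
Let $\mathcal M$ be the set of Radon measures $m$ on $\Omega$ such that
\begin{equation}\label{lim}
\int e^{-s\eta(h)-t\eta(h')}\,dm=\big(s+t+\|h-h'\|^2st\big)^{-\beta},\qquad s,t>0,\quad h,h'\in\Z^d .
\end{equation}
Taking $h=h'$ shows that $\int e^{-s\eta(h)}$ is at most $s^{-\beta}$ under every $m_n$ and every $m\in\mathcal M$. These measures are thus vaguely relatively compact. The integrand in (\ref{lim}) is continuous, and outside $\{\eta(h)\le R\}$ it is at most $e^{-sR/2}e^{-s\eta(h)/2}$. So its integral passes to vague limits.

Hence $\mathcal M$ is nonempty, convex, compact and invariant under the shifts of $\Z^d$. By the Markov-Kakutani theorem it contains a shift-invariant measure $m$. Letting $t\downarrow0$ in (\ref{lim}) gives
\[
\int e^{-s\eta(h)}1_{\{\eta(h')<\infty\}}\,dm=s^{-\beta}=\int e^{-s\eta(h)}\,dm ,
\]
so all coordinates of $\eta$ are finite $m$-a.e.

\emph{Step 2. The limit is a polynomial.} Fix an integer $N>\beta+2$ and put $c_j=(-1)^j\binom Nj$. For $h,v\in\Z^d$, equation (\ref{lim}) gives
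\[
\int\Big(\sum_{j=0}^Nc_je^{-s\eta(h+jv)}\Big)^2dm=(2s)^{-\beta}\sum_{i,j=0}^Nc_ic_j\Big(1+\frac s2\|v\|^2(i-j)^2\Big)^{-\beta}.
\]
Since $\sum_{i,j}c_ic_j(i-j)^{2l}=0$ for $l<N$, the right-hand side is $O(s^{N-\beta})$ as $s\downarrow0$. Divide by $s^2$ and apply Fatou's lemma, using $\sum_jc_j=0$. We obtain
\[
\sum_{j=0}^Nc_j\,\eta(h+jv)=0\qquad m\text{-a.e.}
\]
Thus, almost everywhere, all differences of order $N$ vanish and $\eta$ is a polynomial on $\Z^d$.

\emph{Step 3. The polynomial is quadratic.} The measure $Q=e^{-\eta(0)}m$ is a probability with the same null sets as $m$. Let $\Gamma_\beta$ denote a variable with density $p_\beta$. By (\ref{lim}) with $s=1$, under $Q$ the variable $\eta(h)$ has the law of $(1+\|h\|^2)\Gamma_\beta$. So $\eta(jv)/j^2$ converges in law to $\|v\|^2\Gamma_\beta$ as $j\to\infty$.

If $\eta$ had degree at least three, its leading form would be nonzero at some $v\in\Z^d$, and $\eta(jv)/j^2$ would be unbounded. This has probability zero. Hence $\eta(h)=\langle h,Mh\rangle+\langle b,h\rangle+c$, where the symmetric matrix $M$ is nonnegative definite and unchanged by shifts, and
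\begin{equation}\label{hess}
\langle v,Mv\rangle\overset{d}{=}\|v\|^2\,\Gamma_\beta\quad\text{under }Q .
\end{equation}
This holds for $v\in\Z^d$, and then for all $v\in\R^d$ by homogeneity and continuity.

\emph{Step 4. $\rank M\ge\min(2\beta,d)$.} Suppose that $\rank M=k<d$ with positive probability. Then, for some $C$, the event $\{\rank M=k,\ \|M\|\le C\}$ has positive probability. Let $\theta$ be uniform on the unit sphere and independent of $M$. On this event $\langle\theta,M\theta\rangle\le C\|\Pi\theta\|^2$, where $\Pi$ is the projection onto the range of $M$. Therefore $\langle\theta,M\theta\rangle\le t$ has probability at least $c\,t^{k/2}$ for small $t$. By (\ref{hess}) this probability is at most $t^\beta/\Gamma(\beta+1)$. Hence $k\ge2\beta$.

\emph{Step 5. $\rank M\le2\beta$.} Suppose that $\rank M=k\ge1$ with positive probability. Then there are $k$ coordinates such that the corresponding principal submatrix of $M$ is positive definite on an event $A$ with $Q(A)>0$. This event is shift-invariant. Let $\Lambda\cong\Z^k$ be the sublattice spanned by these coordinates, and put on $A$
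\[
N_s=\sum_{h\in\Lambda}e^{-s\eta(h)}\in(0,\infty).
\]
The sum $N_s$ is invariant under $\Lambda$, and $s^{k/2}N_s$ has a positive limit as $s\downarrow0$. We use the mass transport principle, that is, we shift the $h$-th term by $-h$:
\[
s^{-\beta}\ge\int_Ae^{-s\eta(0)}dm=\sum_{h\in\Lambda}\int_A\frac{e^{-s\eta(0)}e^{-\eta(h)}}{N_1}\,dm=\sum_{h\in\Lambda}\int_A\frac{e^{-s\eta(-h)}e^{-\eta(0)}}{N_1}\,dm=\int_A\frac{N_s}{N_1}\,dQ .
\]
By Fatou's lemma, $\liminf_{s\downarrow0}s^{k/2-\beta}>0$. Hence $k\le2\beta$.

If $2\beta<d$, Steps 4 and 5 give $2\beta=\rank M$, which is an integer.
\end{proof}

\section{Classification of Lancaster-Sarmanov systems}\label{s4}

We now allow arbitrary marginal laws. In parts (ii) and (iii) below the basis is arbitrary as well.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(i)] Let $\gamma(\|x-y\|)$ be admissible on $\R^d$ for a polynomial system, with $1-\gamma(r)\sim\kappa r^2$ as $r\to0$, $\kappa>0$. Then the system is Hermite, or Laguerre with $\beta\in\G_d$.
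\item[(ii)] The kernel $\langle x,y\rangle^2$ on the unit sphere $S^d\subset\R^{d+1}$ is admissible for a system if and only if the system is Hermite, or Laguerre with $\beta\in\G_d$.
\item[(iii)] Fix $0<\alpha<1/2$. The following properties of a system are equivalent.
\begin{itemize}
\item[(a)] $B^2$ is admissible on $\R$ for every smooth stationary correlation function $B$ with $B(t)\sim c|t|^{-\alpha}$ at infinity, for some $c>0$.
\item[(b)] $B^2$ is admissible for every correlation kernel $B$ on every set.
\item[(c)] The system is Hermite, or Laguerre with $2\beta\in\N$.
\end{itemize}
\end{itemize}
\end{theorem}

Two lemmas are needed. In both we standardize $p$, so that $e_1(u)=u$, and we write $X_t$ for the field and $X$ for a variable with law $p$. The first lemma is related to the classification of diffusions with polynomial eigenfunctions (Wong and Thomas, 1962; Mazet, 1997).

\begin{lemma}\label{stein}
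If $\gamma(t-t')$ is admissible on $\R$ for a polynomial system, and $1-\gamma(t)\sim\kappa t^2$ with $\kappa>0$, then the system is Hermite or Laguerre.
\end{lemma}

\begin{proof}
Put $\mu=\E X^3$ and $\gamma=\gamma(t)$. The function $u^2-1-\mu u$ is a multiple of $e_2$, so
\[
\E[(X_t-X_0)^2\mid X_0]=(1-\gamma^2)+\mu\gamma(1-\gamma)X_0+(1-\gamma)^2X_0^2 .
\]
Let $f(u)=e^{isu}$. By (\ref{A0}),
\[
\E[(X_t-X_0)(f(X_t)-f(X_0))]=2(1-\gamma)\,\E[Xf(X)].
\]
The process is mean-square differentiable, so the variables $(X_t-X_0)^2/t^2$ are uniformly integrable as $t\to0$. Hence the left-hand side equals $\E[(X_t-X_0)^2f'(X_0)]+o(t^2)$. Dividing by $2\kappa t^2$, we obtain
\[
\E[Xf(X)]=\E[(1+\mu X/2)f'(X)].
\]
The characteristic function $\varphi$ of $p$ therefore solves $\varphi'(s)=-s\varphi(s)/(1-i\mu s/2)$. If $\mu=0$, then $p$ is Gaussian. Otherwise $p$ is, up to reflection, the standardized Gamma law of shape $4/\mu^2$. The orthonormal polynomials are determined by $p$ up to sign.
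\end{proof}

\begin{lemma}\label{circle}
If $\cos^2(t-t')$ is admissible on $\R$ for a system, then the system is polynomial.
\end{lemma}

\begin{proof}
Take a measurable version of the process. For $f=\sum_kf_ke_k\in L^2(p)$ and $j\in\Z$, equation (\ref{A0}) gives
\[
\E\Big|\frac1\pi\int_0^\pi f(X_t)e^{-2ijt}\,dt\Big|^2=\sum_{k\ge|j|}f_k^2\,4^{-k}\binom{2k}{k+j}.
\]
So $f$ belongs to $V_n=\operatorname{span}(e_0,\dots,e_n)$ if and only if, almost surely, $t\mapsto f(X_t)$ agrees a.e. on $[0,\pi]$ with a trigonometric polynomial of degree at most $n$ in $2t$. In particular $X_t=T(t)$ for a.e. $t$, where $T$ has degree at most one.

Put $S=\max|T|$. By compactness there is $c\in(0,1)$ such that, for every nonzero $T$ of this form, the set $\{t\in[0,\pi]:|T(t)|\le cS\}$ has measure at most $\pi/4$. Thus both $|T(t)|$ and $|T(t+\pi/2)|$ exceed $cS$ on at least half of $[0,\pi/2]$. The variables $X_t$ and $X_{t+\pi/2}$ are independent by (\ref{A0}). It follows that
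\[
P(S>r)\le2P(|X|>cr)^2\le2P(S>cr)^2 .
\]
Choose $r_0$ with $P(S>r_0)\le1/4$. Iteration gives $2P(S>r_0c^{-n})\le2^{-2^n}$, so $p$ has moments of all orders.

Now $u^n\in L^2(p)$, and $X_t^n=T(t)^n$ has degree at most $n$. Hence $u^n\in V_n$. Since $p$ has infinite support, $1,u,\dots,u^n$ are linearly independent, and so they span $V_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Apply Lemma \ref{stein} on a line, and then Theorem \ref{T1}.

(ii) On a great circle, Lemmas \ref{circle} and \ref{stein} show that the system is Hermite or Laguerre. \textbf{Condition A1} holds with $x_n(h)=(n,h)/\|(n,h)\|$ and $a_n=n^{-2}$, so Theorem \ref{T1} applies. Conversely, for $\beta\in\G_d$ there is a Wishart matrix $W$ of order $d+1$ with $\E\,e^{-\operatorname{tr}\Theta W}=\det(I+\Theta)^{-\beta}$. Taking $\Theta=sxx^{T}+tyy^{T}$ shows that $\xi(x)=\langle x,Wx\rangle$ satisfies (\ref{kib}). The Hermite system admits every correlation kernel.

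(iii) Gaussian and chi-squared fields show that (c) implies (b), and (b) contains (a). Assume (a). Let $\omega_1,\dots,\omega_d$ be rationally independent, and put $B_0(t)=d^{-1}\sum_l\cos(\omega_lt)$. The correlation functions
\[
B_n(t)=\Big(1-\frac1n\Big)B_0(t)e^{-t^2/n}+\frac1n(1+t^2)^{-\alpha/2}
\]
are as in (a) and converge to $B_0$. By Lemma \ref{closed}, $B_0^2$ is admissible. Taking $d=1$ and $\omega_1=1$, Lemmas \ref{circle} and \ref{stein} show that the system is Hermite or Laguerre.

For general $d$, the line $(\omega_1t,\dots,\omega_dt)$ is dense modulo $2\pi$. By Lemma \ref{closed} again, $\big(d^{-1}\sum_l\cos(x_l-y_l)\big)^2$ is admissible on $\R^d$. This kernel satisfies \textbf{Condition A1}. In the Laguerre case we get $\beta\in\G_d$ for every $d$, that is, $2\beta\in\N$.
\end{proof}

\section{Gamma-correlated random fields with exponential correlation}\label{s5}

On the line, the stationary Markov process with transition kernels $P_{e^{-t}}$ is Gamma-correlated for every $\beta>0$. We now extend it to the plane. Let $\mu$ be a measure on the straight lines of $\R^2$ that gives no mass to the lines through any one point. Put
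\[
\rho(x,y)=\mu\{\text{lines separating }x\text{ from }y\},
\]
and assume that $\rho$ is finite. By Crofton's formula the Euclidean distance has this form, and so does $\|x-y\|_1=\sum_l|x_l-y_l|$.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(i)] For every $\beta\ge1/2$ there is a Gamma-correlated field on $\R^2$ with shape $\beta$ and correlation $e^{-\rho}$ whose restriction to each straight line is Markov. For $\rho(x,y)=\kappa\|x-y\|$ it can be chosen strictly homogeneous and isotropic, with continuous paths.
\item[(ii)] If $2\beta\notin\N$, then for all large $d$ there is no Gamma-correlated field on $\R^d$ with shape $\beta$ and correlation $\exp(-\|x-y\|_1)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $1/2<\beta<1$, planar isotropic fields thus exist, but by Theorem \ref{T1} none of them is mean-square differentiable, unless its correlation is constant. Part (ii) shows that lack of smoothness does not in general remove the restriction to half-integers.
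\end{remark}

\begin{proof}
(i) For $\beta=1/2$, take half the square of a Gaussian field with covariance $e^{-\rho/2}$. Let $\beta>1/2$. By the compactness argument of Lemma \ref{closed}, it is enough to construct the field on a finite set $F$.

For each division of $F$ into two nonempty parts that is induced by a set of lines of positive measure, choose one such line and give it that measure as its weight. After a small perturbation, no two chosen lines are parallel and no three are concurrent. For $x,y\in F$, $\rho(x,y)$ is the total weight of the chosen lines separating $x$ from $y$. The lines divide the plane into cells, edges and vertices, and we attach a variable $u_c$ to each cell $c$. If there are fewer than two lines the construction is immediate, so assume there are at least two.

\emph{The law around a vertex.} Let two lines of weights $\tau$ and $\tau'$ cross at $v$. Index the matrix
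\[
R=\begin{pmatrix}1&e^{-\tau/2}\\ e^{-\tau/2}&1\end{pmatrix}\otimes\begin{pmatrix}1&e^{-\tau'/2}\\ e^{-\tau'/2}&1\end{pmatrix}
\]
by the four cells at $v$. Royen (2016, Theorem 2) proves that, for a nonsingular covariance matrix $R$ of order $n$, the function $\det(I+\operatorname{diag}(s)R)^{-\beta}$ is the Laplace transform of a probability density whenever $2\beta>\lfloor(n-1)/2\rfloor$. With $n=4$ we obtain a density $q_v$.

Under $q_v$, any three consecutive cells form a stationary Markov chain with steps $P_{e^{-\tau}}$ and $P_{e^{-\tau'}}$, in the appropriate order. Indeed, by (\ref{trans}) the Laplace transform of this chain is $\Psi^{-\beta}$, with $\Psi$ independent of $\beta$. For $\beta=1/2$ the chain is half the square of a Gaussian Markov chain, whose covariance is the corresponding submatrix of $R$. This identifies $\Psi$ as the required determinant.

\emph{The joint density.} For an edge $e$ on a line of weight $\tau$, between cells $c$ and $c'$, let $k_e>0$ be the Kibble density of correlation $e^{-\tau}$ at $(u_c,u_{c'})$, divided by $p_\beta(u_c)p_\beta(u_{c'})$. Define
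\begin{equation}\label{dens}
q=\prod_cp_\beta(u_c)\prod_ek_e\prod_vw_v,\qquad w_v=\frac{q_v}{\prod_{c\sim v}p_\beta(u_c)\prod_{e\sim v}k_e},
\end{equation}
where $\sim$ denotes incidence. Let $c$ be any cell at $v$, and let $e,e'$ be its two edges at $v$. By the Markov property just proved, $w_v\,p_\beta(u_c)k_ek_{e'}$ is the conditional density, under $q_v$, of $u_c$ given the other three cells.

Let $H$ be a line that contains no vertex and is parallel to no chosen line, and regard $H$ as horizontal. Each cell lying above $H$ has a unique lowest vertex. Each vertex $v$ above $H$ is the lowest point of exactly one cell $c(v)$. Each edge lying above $H$ is one of the two edges of $c(v)$ at its lower endpoint $v$. The symmetric statements hold below $H$. Therefore (\ref{dens}) is the product of
\begin{equation}\label{chain}
\prod_{c\cap H\ne\emptyset}p_\beta(u_c)\prod_{e\cap H\ne\emptyset}k_e
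\end{equation}
and of one conditional density, that of $u_{c(v)}$, for each vertex $v$.

The variable $u_{c(v)}$ occurs only in the factor of $v$ and in factors of vertices farther from $H$ on the same side. Integrating out these variables, farthest first, leaves (\ref{chain}). This is the density of a stationary Markov chain that makes a step $P_{e^{-\tau}}$ each time $H$ crosses a line of weight $\tau$. So $q$ is a probability density, and it has this marginal for every such $H$.

Let $\xi(x)$ be the variable of the cell containing $x$. The cells of any collinear points of $F$ are met, in the same order, by some such $H$. Since $P_\gamma P_{\gamma'}=P_{\gamma\gamma'}$, these points carry a Markov chain with steps $P_{e^{-\rho}}$, as required.

In the Euclidean case, the laws with these linear sections form a compact convex set on which the isometry group of the plane acts. This group is solvable, so there is an invariant law (Day, 1961). A continuous version exists by (\ref{incr}) with $n=6$ and Kolmogorov's criterion.

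\medskip
(ii) Suppose that such fields exist in arbitrarily high dimension, hence in every dimension. We turn them into smooth fields by the invariance principle of Mossel, O'Donnell and Oleszkiewicz (2010), whose short argument we include.

Let $\xi$ be the field on $\R^n$. Write $\xi(x/n)-\beta$, $x\in\{-1,1\}^n$, as a multilinear polynomial $f(x)=\sum_S\hat f(S)\prod_{i\in S}x_i$ with random coefficients. Its correlation is
\[
\exp\Big(-\frac1n\sum_i(1-x_iy_i)\Big)=\prod_i(1-\vartheta+\vartheta x_iy_i),\qquad\vartheta=\frac{1-e^{-2/n}}2\le\frac1n .
\]
Hence $\E\hat f(S)^2=\beta\vartheta^{|S|}(1-\vartheta)^{n-|S|}$. The quantity $J_i=\sum_{S\ni i}\hat f(S)^2$ is a quarter of the average squared change of $f$ when $x_i$ is flipped. By Markov's inequality, Jensen's inequality and (\ref{incr}),
\begin{equation}\label{infl}
\E\sum_{|S|>D}\hat f(S)^2\le\frac\beta D,\qquad\E J_i^{3/2}\le Cn^{-3/2}.
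\end{equation}

Let $R$ be a correlation matrix on a finite set $F$. Let $G^a\in\R^n$, $a\in F$, be such that the vectors $(G^a_i)_{a\in F}$, $1\le i\le n$, are independent centered Gaussian with covariance $R$. Fix $a,b\in F$, and let $(\varepsilon_i,\varepsilon_i')$ be independent pairs of symmetric signs with correlation $R_{ab}$. All these variables are independent of $\xi$. Let $f_D$ be the part of $f$ of degree at most $D$, and let $\psi$ have bounded derivatives up to order three.

Replace the pairs $(\varepsilon_i,\varepsilon'_i)$ by $(G_i^a,G_i^b)$ one at a time. The polynomial $f_D$ is affine in each coordinate, and the first two joint moments agree. By Taylor's formula, the $i$-th replacement changes $\E\psi(f_D,f_D)$ by at most a constant times the third absolute moments of $\partial_if_D$. By hypercontractivity these are at most $C_D\,\E J_i^{3/2}$. With (\ref{infl}) we get
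\[
\big|\E\psi(f(G^a),f(G^b))-\E\psi(f(\varepsilon),f(\varepsilon'))\big|\le C_{\psi,D}\,n^{-1/2}+C_\psi D^{-1/2}.
\]
Moreover $n^{-1}\sum_i\varepsilon_i\varepsilon_i'\to R_{ab}$ in probability. Letting $n\to\infty$ and then $D\to\infty$, we see that every limit in law of $(\beta+f(G^a))_{a\in F}$ is Gamma-correlated with correlation $\exp(R_{ab}-1)$. Such limits exist, since the second moments are bounded.

By Lemma \ref{closed}, $\exp(e^{-\|x-y\|^2}-1)$ is then admissible on $\R^d$ for every $d$. Theorem \ref{T1} gives $2\beta\in\N$.
\end{proof}

\section{Limit theorems for arbitrary shape and Laguerre rank}\label{s6}

We turn to long-range dependent fields whose shape need not be a half-integer.

\medskip
\noindent\textbf{Condition A2.} The field $\xi$ on $\R^d$ is measurable and \emph{permanental}:
\[
\E\exp\Big(-\sum_is_i\xi(x_i)\Big)=\det\big(I+\operatorname{diag}(s)[B(x_i,x_j)]\big)^{-\beta}.
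\]
Here $B$ is a measurable correlation kernel with $B(x,y)\sim\mathcal L(\|x-y\|)\|x-y\|^{-\alpha}$, uniformly as $\|x-y\|\to\infty$, where $\alpha>0$ and $\mathcal L$ is slowly varying.

\medskip
Such a field is Gamma-correlated with $\gamma=B^2$. For $d=1$ it exists \emph{for every $\beta>0$} when $B(t)=\int_{(0,\infty)}e^{-s|t|}\nu(ds)$, for example when $B(t)=(1+|t|^\theta)^{-\alpha/\theta}$ with $0<\theta\le1$. Indeed, the Fourier transform $\int2s(s^2+\lambda^2)^{-1}\nu(ds)$ is a Stieltjes function of $\lambda^2$. Its reciprocal is a Bernstein function of $\lambda^2$ (Schilling, Song and Vondra\v cek, 2012, Theorem 7.3), so $B$ is the potential density of a subordinate Brownian motion. A finite potential density of a transient Markov process is the kernel of a permanental process of every shape (Eisenbaum and Kaspi, 2009). The same result gives examples, constant on unit cubes, from symmetric random walks on $\Z^d$ whose Green function has the required asymptotics.

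Put $b_T=\mathcal L(T)T^{-\alpha}$ and $K(x,y)=\|x-y\|^{-\alpha}$. Test functions $g$ are bounded and measurable, with compact support. A function $F=\sum_jC_j\ell_j\in L^2(p_\beta)$ has \emph{Laguerre rank} $k$ if $C_1=\dots=C_{k-1}=0$ and $C_k\ne0$.

\begin{theorem}\label{T4}
Assume \textbf{Condition A2}, and let $F$ have Laguerre rank $k$, where $2k\alpha<d<2\alpha+2$. Then, jointly for finitely many $g$, as $T\to\infty$,
\[
\frac1{T^db_T^k}\int g(x/T)\big(F(\xi(x))-C_0\big)\,dx\ \overset{d}{\longrightarrow}\ C_kZ_k(g).
\]
The law of $Z_k$ depends only on $k$, $d$, $\alpha$ and $\beta$. For $z$ near zero,
\begin{equation}\label{cf}
\E\,e^{izZ_1(g)}=\exp\Big(\beta\sum_{n\ge2}\frac{(iz)^n}{n}\int\prod_{i=1}^ng(x_i)K(x_i,x_{i+1})\,dx\Big),\qquad x_{n+1}=x_1 .
\end{equation}
Each $Z_k(g)$ is a mean-square limit of polynomials in the field $Z_1$, and
\[
\E Z_k(g)^2=k!(\beta)_k\iint g(x)g(y)K^{2k}(x,y)\,dx\,dy .
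\]
If $g\ge0$ and $\int g>0$, then $\E Z_k(g)^3>0$, so the limit is not Gaussian.
\end{theorem}

\begin{remark}
The restriction $d<2\alpha+2$ is void for $d\le2$. For $2\beta\in\N$ the convergence belongs to the Gaussian theory (Dobrushin and Major, 1979; Arcones, 1994). For other shapes no Gaussian field is available. We approximate instead by polynomials in the rank one functionals, as Le Jan, Marcus and Rosen (2017) do in constructing permanental Wick powers.
\end{remark}

\begin{proof}
Put $K_T(x,y)=B(Tx,Ty)/b_T$ and
\[
W_{j,T}(g)=b_T^{-j}\int g(x)\,\ell_j(\xi(Tx))\,dx,\qquad0\le j\le k .
\]
We have $K_T\to K$ off the diagonal. Potter's bounds and $|B|\le1$ give $|K_T(x,y)|\le C\|x-y\|^{-\alpha-\delta}$ on bounded sets, for any $\delta>0$ and all large $T$. Hence $K_T\to K$ in $L^{2k}$ on bounded sets.

\emph{Step 1. Reduction.} By (\ref{A0}), the terms of $F$ of order above $k$ contribute a variance of at most
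\[
C\iint|g(x)g(y)|\,K_T^{2k}(x,y)\,B^2(Tx,Ty)\,dx\,dy .
\]
This tends to zero by dominated convergence. It remains to study $W_{k,T}$.

\emph{Step 2. Moments.} By (\ref{gen}) and \textbf{Condition A2}, the exponential generating function of $\E\prod_i\ell_{j_i}(\xi(x_i))$ is $\det\big(I-\operatorname{diag}(t)([B(x_i,x_l)]-I)\big)^{-\beta}$. We expand it by the $\beta$-extension of MacMahon's master theorem (Foata and Zeilberger, 1988; Vere-Jones, 1988). Give site $i$ a set of $j_i$ slots, and let $i(a)$ be the site of slot $a$. Call a permutation $\sigma$ of the slots \emph{proper} if $i(\sigma a)\ne i(a)$ for all $a$, and let $\cyc\sigma$ be its number of cycles. The expansion gives
\begin{equation}\label{mom}
\E\prod_iW_{j_i,T}(g_i)=\sum_{\sigma\text{ proper}}\beta^{\cyc\sigma}\int\prod_ig_i(x_i)\prod_aK_T(x_{i(a)},x_{i(\sigma a)})\,dx .
\end{equation}
Each variable $x_i$ occurs in at most $2k$ kernel factors. By the generalized H\"older inequality (Finner, 1992), the integral is a bounded multilinear function of these factors in the local $L^{2k}$ norm. So (\ref{mom}) converges to the same expression with $K$ in place of $K_T$.

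For a polynomial $A$ in symbols $W_j(g)$, write $\langle A\rangle$ for the limit of its expectation, and put $\|A\|=\langle A^2\rangle^{1/2}$. The functional $\langle\cdot\rangle$ depends only on $d$, $\alpha$ and $\beta$, and is translation invariant. Under it, $W_j(g(\cdot/\varepsilon))$ scales as $\varepsilon^{d-j\alpha}W_j(g)$.

The limiting $n$-th cumulant of $W_{1,T}(g)$ is $\beta(n-1)!$ times the integral in (\ref{cf}). That integral is bounded by the $n$-th power of a Hilbert-Schmidt norm, so the limiting moments determine the law. By the Cram\'er-Wold device, $W_{1,T}$ converges to a field $Z_1$ satisfying (\ref{cf}).

\emph{Step 3. Powers of the rank one functional.} Let $k\ge2$ and $I_n=n+[0,1)^d$, $n\in\Z^d$. We identify sets with their indicator functions. We claim that there are constants $a_0,\dots,a_{k-1}$ such that, with $a_k=1$, the polynomials
\[
D_n=W_1(I_n)^k-\sum_{j=0}^ka_jW_j(I_n)
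\]
satisfy
\begin{equation}\label{decay}
\langle D_0D_n\rangle=O(\|n\|^{-2\alpha-2}).
\end{equation}

Let $A$ be one of $W_1(I_0)^k$, $W_0(I_0),\dots,W_k(I_0)$, and let $A'$ be the translate to $I_n$ of another of them. In the sum (\ref{mom}) for $\langle AA'\rangle$, the arrows $a\to\sigma a$ between slots of $A$ form a configuration $\tau$ of cycles and of $j$ directed paths. A path may be a single slot. The arrows between slots of $A'$ form a configuration $\tau'$ with the same number $j$ of paths. The permutation $\sigma$ is recovered from $\tau$, $\tau'$ and two arbitrary bijections. The first, $\pi$, joins the ends of the paths of $\tau$ to the starts of those of $\tau'$, and the second, $\pi'$, goes in the opposite direction. Moreover
\[
\cyc\sigma=\cyc\tau+\cyc\tau'+\cyc(\pi'\pi).
\]

For each $\tau$ with $j$ paths, take the measure $\beta^{\cyc\tau}\prod_{\text{arrows of }\tau}K\,dx$ on the site variables, and map it to the positions $y\in I_0^{2j}$ of the starts and ends of the paths. Summing over $\tau$ gives a finite measure $\mu_j^A$. Define $\mu_j^{A'}$ likewise, translated back to $I_0$. Then
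\[
\langle AA'\rangle=\sum_{j=0}^k\iint G_{j,n}(y,y')\,\mu_j^A(dy)\,\mu_j^{A'}(dy').
\]
Here $G_{0,n}=1$. For $j\ge1$, $G_{j,n}$ is the sum over $(\pi,\pi')$ of $\beta^{\cyc(\pi'\pi)}$ times $2j$ factors $K$ joining the two cubes. It does not depend on $A$ or $A'$, and for large $\|n\|$ its second derivatives are $O(\|n\|^{-2j\alpha-2})$.

For $A=W_l(I_0)$ there are no internal arrows, so $\mu_l^A$ has mass one and the other measures vanish. For $A=W_1(I_0)^k$, let $a_j$ be the mass of $\mu_j^A$, and note that $a_k=1$. With this choice, every signed measure $\mu_j^{D_0}$, defined by linearity, has total mass zero. The term $j=0$ therefore vanishes. In the other terms we may replace $G_{j,n}(y,y')$ by
\[
G_{j,n}(y,y')-G_{j,n}(0,y')-G_{j,n}(y,0)+G_{j,n}(0,0)=O(\|n\|^{-2j\alpha-2}).
\]
This proves (\ref{decay}).

\emph{Step 4. Approximation.} Since $2\alpha+2>d$, the bound (\ref{decay}) is summable over $\Z^d$. By scaling, for a step function $g=\sum_ng_n1_{\varepsilon I_n}$ we obtain
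\begin{equation}\label{app}
\Big\|W_k(g)-\varepsilon^{d-kd}\sum_ng_nW_1(\varepsilon I_n)^k+\sum_{j<k}a_j\varepsilon^{-(k-j)\alpha}W_j(g)\Big\|^2\le C\varepsilon^{d-2k\alpha}\int g^2 .
\end{equation}
For a fixed dyadic step function, the right-hand side tends to zero along $\varepsilon=2^{-m}$. Also $\|W_k(g)\|^2\le C\int g^2$ for $g$ supported in a fixed bounded set. By induction on $k$, for every test function $g$ there are polynomials $A_m$ in finitely many symbols $W_1(\cdot)$ with $\|W_k(g)-A_m\|\to0$. They can be chosen to depend only on $g$, $k$, $d$, $\alpha$ and $\beta$.

The variables $A_m(Z_1)$ form a Cauchy sequence in mean square. Let $Z_k(g)$ be its limit. For each $m$, $A_m(W_{1,T})$ converges in law to $A_m(Z_1)$, and
\[
\lim_{m\to\infty}\lim_{T\to\infty}\E\big(W_{k,T}(g)-A_m(W_{1,T})\big)^2=0 .
\]
Hence $W_{k,T}(g)$ converges in law to $Z_k(g)$, jointly for finitely many $g$.

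All moments are bounded in $T$, so those of $Z_k(g)$ are the limits of (\ref{mom}). This gives the variance. For $g\ge0$ with $\int g>0$, the third moment is a nonempty sum of positive terms.
\end{proof}

\section{Final comments}\label{s7}

Theorem \ref{T2} settles which systems can be used with all correlation functions $B^2$, and the Wishart fields show that the set $\G_d$ in Theorem \ref{T1} cannot be made smaller. We do not determine all admissible correlation functions for a given shape. In particular, for $d\ge2$ and $2\beta\notin\N$, we do not know whether an isotropic, mean-square continuous, long-range dependent Gamma-correlated field exists on $\R^d$. Theorem \ref{T1} excludes the differentiable ones when $2\beta<d$, and the fields of Theorem \ref{T3} have exponential decay. The planar case of Theorem \ref{T3} with $\beta<1/2$ is also open.

{\small
\section*{References}
\begin{itemize}
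\item[] Arak, T., Surgailis, D., 1989. Markov fields with polygonal realizations. \emph{Probab. Theory Related Fields} \textbf{80}, 543--579.
\item[] Arcones, M.A., 1994. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} \textbf{22}, 2242--2274.
\item[] Berman, S.M., 1984. Sojourns of vector Gaussian processes inside and outside spheres. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66}, 529--542.
\item[] Bevilacqua, M., Alvarado, E., Caama\~no-Carrillo, C., 2024. A flexible Clayton-like spatial copula with application to bounded support data. arXiv:2305.18166.
\item[] Br\"and\'en, P., 2012. Solutions to two problems on permanents. \emph{Linear Algebra Appl.} \textbf{436}, 53--58.
\item[] Chil\`es, J.-P., Delfiner, P., 2012. \emph{Geostatistics: Modeling Spatial Uncertainty} (Second ed.). Wiley, Hoboken.
\item[] Day, M.M., 1961. Fixed-point theorems for compact convex sets. \emph{Illinois J. Math.} \textbf{5}, 585--590.
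\item[] Dobrushin, R.L., Major, P., 1979. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50}, 27--52.
\item[] Eisenbaum, N., Kaspi, H., 2009. On permanental processes. \emph{Stochastic Process. Appl.} \textbf{119}, 1401--1415.
\item[] Emery, X., Lantu\'ejoul, C., 2026. On the compatibility between the spatial moments and the codomain of a real random field. arXiv:2602.03740.
\item[] Finner, H., 1992. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} \textbf{20}, 1893--1901.
\item[] Foata, D., Zeilberger, D., 1988. Laguerre polynomials, weighted derangements, and positivity. \emph{SIAM J. Discrete Math.} \textbf{1}, 425--433.
\item[] Gindikin, S.G., 1975. Invariant generalized functions in homogeneous domains. \emph{Funct. Anal. Appl.} \textbf{9}, 50--52.
\item[] Joe, H., 1997. \emph{Multivariate Models and Dependence Concepts}. Chapman and Hall, London.
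\item[] Kibble, W.F., 1941. A two-variate gamma type distribution. \emph{Sankhy\=a} \textbf{5}, 137--150.
\item[] Lancaster, H.O., 1958. The structure of bivariate distributions. \emph{Ann. Math. Statist.} \textbf{29}, 719--736.
\item[] Le Jan, Y., 2011. \emph{Markov Paths, Loops and Fields}. Lecture Notes in Mathematics 2026. Springer, Heidelberg.
\item[] Le Jan, Y., Marcus, M.B., Rosen, J., 2017. Intersection local times, loop soups and permanental Wick powers. \emph{Mem. Amer. Math. Soc.} \textbf{247}; arXiv:1308.2701.
\item[] Leonenko, N.N., 1999. \emph{Limit Theorems for Random Fields with Singular Spectrum}. Kluwer, Dordrecht.
\item[] Leonenko, N.N., Ruiz-Medina, M.D., Taqqu, M.S., 2015. Non-central limit theorems for random fields subordinated to Gamma-correlated random fields. arXiv:1504.00813.
\item[] Mazet, O., 1997. Classification des semi-groupes de diffusion sur $\R$ associ\'es \`a une famille de polyn\^omes orthogonaux. \emph{S\'eminaire de Probabilit\'es} \textbf{31}, 40--53.
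\item[] Mossel, E., O'Donnell, R., Oleszkiewicz, K., 2010. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} \textbf{171}, 295--341.
\item[] Pickard, D.K., 1980. Unilateral Markov fields. \emph{Adv. in Appl. Probab.} \textbf{12}, 655--671.
\item[] Royen, T., 2016. A note on the existence of the multivariate gamma distribution. arXiv:1606.04747.
\item[] Sarmanov, O.V., 1963. Investigation of stationary Markov processes by the method of eigenfunction expansion. \emph{Selected Transl. Math. Statist. Probab.} \textbf{4}, 245--269.
\item[] Schilling, R.L., Song, R., Vondra\v cek, Z., 2012. \emph{Bernstein Functions} (Second ed.). De Gruyter, Berlin.
\item[] Scott, A.D., Sokal, A.D., 2014. Complete monotonicity for inverse powers of some combinatorially defined polynomials. \emph{Acta Math.} \textbf{213}, 323--392.
\item[] Taqqu, M.S., 1979. Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50}, 53--83.
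\item[] Vere-Jones, D., 1988. A generalization of permanents and determinants. \emph{Linear Algebra Appl.} \textbf{111}, 119--124.
\item[] Wong, E., Thomas, J.B., 1962. On polynomial expansions of second-order distributions. \emph{J. Soc. Indust. Appl. Math.} \textbf{10}, 507--516.
\end{itemize}
}

\end{document}
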